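\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\probab}{\mathbb{P}}
\DeclareMathOperator{\expected}{\mathbb{E}}
\newcommand{\tsp}{\mathsf{TSP}}
\newcommand{\mm}{\mathsf{MM}}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\hk}{\mathsf{HK}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\patch}{\mathsf{PATCH}}
\newcommand{\lb}{\mathsf{LB}}
\newcommand{\dmax}{\Delta_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Asymptotically Optimal Tours in Random Shortest Path Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random shortest path metric is the distance function of an undirected complete graph with independent exponential edge weights. For the traveling salesman problem (TSP) on these instances, only constant approximation ratios were known.

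We give a deterministic polynomial-time algorithm with expected approximation ratio $1+O(\log^{3/2}n/\sqrt n)$. With high probability, it runs in time $O(n^2\log^3 n)$, which is nearly linear in the size of the input. It rests on a relaxation of the TSP that can be solved by a single matching computation, and on a symmetry argument showing that the optimum of this relaxation has few components.

The same relaxation shows that the optimal tour length converges to a constant, which we characterize by a distributional fixed-point equation. For the minimum perfect matching, we solve the equation and obtain the limit $0.7628\ldots$. In contrast, we prove that the Held--Karp bound is not asymptotically tight.
\end{abstract}

\section{Introduction}

Two kinds of theorems form the core of the probabilistic theory of the traveling salesman problem (TSP). The first says that the optimal tour length obeys a law of large numbers. The second says that, in spite of NP-hardness, some polynomial-time algorithm comes within a factor of $1+o(1)$ of the optimum. Both are available for random points in the plane~\cite{BHH,Karp77}. Both are also available for independent edge lengths, which violate the triangle inequality~\cite{Karp79,Frieze04,Wastlund10}.

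Karp and Steele~\cite[Section 3.4]{KarpSteele} proposed a third model, which is metric but not geometric: put independent weights on a complete graph and measure distances along shortest paths. Equivalently, the salesman may visit cities more than once. For \emph{directed} graphs, Dyer and Frieze~\cite{DyerFrieze} showed that patching achieves a ratio of $1+o(1)$. For \emph{undirected} graphs, Bringmann, Engels, Manthey, and Rao~\cite{BEMR} proved constant ratios for the nearest-neighbor and insertion heuristics. They asked whether one of their heuristics admits a guarantee like that of Dyer and Frieze. To our knowledge, no such guarantee has been known for any polynomial-time algorithm.

Patching needs a tractable relaxation whose optimum is almost connected, and it is not clear which relaxation to use in the undirected case. Nearby vertices can form short cycles of their own in a cycle cover. Even the Held--Karp bound, which includes all subtour constraints, turns out to be too small by a constant factor. In this paper, we find a relaxation that works and use it to prove both kinds of theorems.

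\subsection{Known and Related Results}

In a random shortest path metric, a typical distance is about $\ln n/n$ and the diameter is about $3\ln n/n$~\cite{Janson}. The constant ratios of Bringmann et al.~\cite{BEMR} come from a clustering of these metrics. They have been extended to Erd\H{o}s--R\'enyi graphs~\cite{KMV} and to classes of sparse graphs~\cite{KM}. We are not aware of any bound for the TSP in this model that beats the worst-case guarantees for general metrics, namely $3/2$~\cite{Christofides,Serdyukov} and slightly less~\cite{KKO}.

If the weights are used directly, without taking shortest paths, then much more is known. Frieze~\cite{Frieze04} turned a minimum 2-factor into a tour at additional cost $o(1)$. The minimum perfect matching converges to $\pi^2/12=0.8224\ldots$~\cite{Aldous01,Wastlund12}, and the optimal tour converges to $2.0415\ldots$~\cite{Wastlund10}, as predicted by the cavity method~\cite{MezardParisi}. For Euclidean instances, Frieze and Pegden~\cite{FriezePegden} separated the TSP from the Held--Karp bound by exhibiting a local configuration that occurs linearly often.

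Several of our tools come from earlier work. Reducing degree constraints to perfect matching goes back to Tutte~\cite{Tutte}. Matching-based relaxations are also used for the graphic TSP; see Gupta, Sohrabi, and Tun\c{c}el~\cite{GST} for a recent and different one. Section~\ref{sec:limit} follows the objective method of Aldous~\cite{Aldous01,AldousSteele} and uses penalties for violated constraints as W\"astlund~\cite{Wastlund12} does. The exchange argument there is of the kind known for M-convex functions on jump systems~\cite{Murota}. Section~\ref{sec:hk} follows the strategy of Frieze and Pegden.

\subsection{Our Results}

Our main result is a deterministic algorithm with expected approximation ratio $1+O(\log^{3/2}n/\sqrt n)$ (Theorem~\ref{thm:main}). It needs only the distances, and it also outputs a lower bound that certifies this accuracy. This is the undirected counterpart of the theorem of Dyer and Frieze. The algorithm is a new one; we make no claim about the heuristics studied in~\cite{BEMR}.

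The proof has two ingredients. First, a tour is a connected Eulerian multigraph in the underlying weighted graph, and we replace connectivity by the requirement that every component contain a cycle of the underlying graph. This rules out doubled trees, and the resulting problem is still a matching problem (Lemma~\ref{lem:matching}). Second, we force $m$ arbitrary vertices, the terminals, to have odd degree. Cutting a cycle in a component without terminals creates two more terminals that are joined to each other, and by symmetry this has probability at most $1/(m+1)$. It follows that the optimum has only $O(m+n\log n/m)$ components in expectation (Lemma~\ref{lem:symmetry}). The first ingredient alone yields a worst-case ratio of $1+2/g$ for the graphic TSP on graphs of girth $g$ (Corollary~\ref{cor:girth}).

We then show that the optimal tour length converges to a constant, which is determined by any solution of a two-dimensional cavity equation (Theorem~\ref{thm:limit}). We do not obtain a closed form for this constant. For the minimum perfect matching, we do (Theorem~\ref{thm:mm}). Finally, we prove that the expected integrality gap of the Held--Karp relaxation stays bounded away from $1$ (Theorem~\ref{thm:hk}).

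\section{Model and Notation}

Let $(V,E)$ be the complete graph on $n$ vertices, where $n$ is sufficiently large. The \emph{weights} $w(e)$ are independent and exponentially distributed with mean $1$. The \emph{distance} $d(u,v)$ is the weight of a shortest $u$--$v$ path, and $\dmax$ is the largest distance. We write $\tsp$ and, for even $n$, $\mm$ for the cost of an optimal tour and of an optimal perfect matching with respect to $d$. For $U\subseteq V$, let $\mst(U)$ be the cost of a minimum spanning tree of $(U,d)$. We also use the rescaled \emph{lengths} $\ell(e)=n\cdot w(e)$, and $G_\Lambda$ denotes the graph of all edges of length at most $\Lambda$. Algorithms use exact arithmetic at unit cost.

Almost surely, the weights are \emph{generic}, i.e., linearly independent over $\mathbb Q$. The \emph{skeleton} $K(w)$ consists of the edges $uv$ with $w(uv)=d(u,v)$. It contains all shortest paths. For generic weights, it is determined by $d$: the edge $uv$ belongs to it if and only if no third vertex $z$ satisfies $d(u,z)+d(z,v)=d(u,v)$.

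A \emph{multigraph} is a vector $x$ of nonnegative integer edge multiplicities, and $w(x)=\sum_e w(e)x_e$. An edge is \emph{single} if $x_e=1$ and \emph{double} if $x_e=2$. Components and cycles of $x$ are those of the simple graph $(V,\{e\mid x_e>0\})$. In particular, a double edge is not a cycle. To \emph{reduce} $x$ means to lower multiplicities of $3$ or more by $2$ as long as possible. This changes neither the components nor the parities of the degrees. Recall that $\tsp$ is the least weight of a connected multigraph with even degrees, and $\mm$ is the least weight of a multigraph in which all degrees are odd.

We fix $W=10\ln n/n$ and use the following known facts.

\begin{lemma}[Janson~\cite{Janson}; Bringmann et al.~{\cite[Lemmas 3.8, 3.9, 4.3, Theorem 4.4]{BEMR}}]\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(a)] $\probab(\dmax>W)=O(n^{-7}\log^2n)$.
\item[(b)] The least number $N(t)$ of classes in a partition of $V$ into sets of diameter at most $t$ satisfies $\expected N(t)=O(1+ne^{-tn/30})$.
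\item[(c)] $\expected(\tsp)=O(1)$, and there is a constant $c>0$ with $\probab(\tsp<c)\le e^{-\Omega(n)}$.
\end{enumerate}
\end{lemma}

Since $\expected(\dmax^2)\le\expected(\max_e w(e)^2)=O(\log^2n)$, part (a) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:tail}
\expected\bigl(\dmax\cdot\mathbf 1\{\dmax>W\}\bigr)=O(n^{-3}).
\end{equation}

\section{Structural Properties of Covers}\label{sec:structure}

\subsection{Covers and Allocations}

Let $H$ be a simple graph on $V$ with positive weights. Let $T\subseteq V$ be a set of even size, whose elements we call \emph{terminals}. A \emph{$T$-cover} of $H$ is a multigraph $x\in\{0,1,2\}^{E(H)}$ such that
\begin{itemize}
\item the vertices of odd degree are exactly the terminals, and
\item every component contains a terminal or a cycle.
\end{itemize}

The second condition can be expressed locally. In an \emph{allocation} $y$, every edge $e=uv$ hands out \emph{units} to its endpoints according to one of the four states
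\[
(y_{u,e},y_{v,e})\in\{(0,0),\ (1,1),\ (2,0),\ (0,2)\}.
\]
In state $(2,0)$, we say that $u$ \emph{owns} $e$. The multigraph of $y$ is given by $x_e=\max\{y_{u,e},y_{v,e}\}$, and we put $w(y)=w(x)$ and $\ell(y)=n\cdot w(x)$. The \emph{load} of $v$ is $y_v=\sum_{e\ni v}y_{v,e}$. It has the same parity as the degree of $v$ in $x$.

\begin{lemma}\label{lem:alloc}
A multigraph is a $T$-cover if and only if it is the multigraph of an allocation whose loads are odd on $T$ and are even and positive outside $T$.
\end{lemma}

\begin{proof}
Consider such an allocation and a component with $k$ vertices and no terminal. Its total load is at least $2k$, and each of its edges hands out two units. Thus, it has at least $k$ distinct edges and contains a cycle.

Conversely, let $x$ be a $T$-cover. Let $R$ be the set of endpoints of single edges, so that $T\subseteq R$. In every component without single edges, choose a cycle, orient it, let each of its vertices own its outgoing edge, and add these vertices to $R$. Now $R$ meets every component. Take a spanning forest of $x$ whose set of roots is $R$. Every vertex outside $R$ is joined to its parent by a double edge, and we let it own this edge. All remaining double edges get arbitrary owners. Then all loads are positive and have the correct parity.
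\end{proof}

\begin{lemma}\label{lem:matching}
If $H$ has maximum degree $D$, then finding a cheapest $T$-cover reduces to finding a minimum-weight perfect matching in a graph with $O(nD)$ nodes and $O(nD^2)$ edges.
\end{lemma}

\begin{proof}
Every vertex $v$ gets a set of nodes called \emph{slots}. There is one mandatory slot if $v\in T$, and there are two otherwise. In addition, there are $\deg_H(v)$ pairs of optional slots, and the two slots of each pair are joined by an edge of weight $0$.

Every edge $e=uv$ gets two nodes $e_u$ and $e_v$, joined by an edge of weight $0$. We join $e_u$ to all slots of $u$ with weight $w(e)/2$ and to all slots of $v$ with weight $3w(e)/2$. We treat $e_v$ symmetrically.

Given a perfect matching, let $y_{v,e}$ be the number of nodes of $e$ that are matched to slots of $v$. Either both nodes of $e$ are matched to slots or neither is, so $y$ is an allocation. The load of $v$ is the number of its mandatory slots plus an even nonnegative number. Conversely, every allocation with such loads arises from a perfect matching. The cheapest realizations of the states $(0,0)$, $(1,1)$, and $(2,0)$ cost $0$, $w(e)/2+w(e)/2=w(e)$, and $w(e)/2+3w(e)/2=2w(e)$, respectively. The claim follows from Lemma~\ref{lem:alloc}.
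\end{proof}

We now return to random weights. For $T\ne\emptyset$, let $x^T=x^T(w)$ be the cheapest $T$-cover of the skeleton $K(w)$. It exists by the next lemma, and it is unique for generic weights.

\begin{lemma}\label{lem:relax}
If $T\neq\emptyset$, then $K(w)$ has a $T$-cover of weight at most $\tsp+|T|\dmax/2$. The complete graph has an $\emptyset$-cover of weight at most $\tsp+\eta$, where $\eta\ge0$ and $\expected(\eta)=O(1/n)$.
\end{lemma}

\begin{proof}
Replace the edges of an optimal tour by shortest paths. For the first claim, add shortest paths that join the terminals in pairs, and reduce. The result is connected and contains a terminal. For the second claim, just reduce. If the result has no cycle, then it is a doubled tree, and we add two copies of the lightest edge outside this tree. So we can take $\eta$ to be twice the $n$-th smallest of all weights.
\end{proof}

\subsection{Number of Components}

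We call a component of $x^T$ \emph{free} if it contains no terminal. Every free component has a single edge. Otherwise, it would contain a cycle of double edges, and making these edges single would give a cheaper cover. The following lemma is the key step of our analysis.

\begin{lemma}\label{lem:symmetry}
Fix a set $T$ of even size $m$, where $2\le m\le n-2$. Let $Y$ be the number of single edges of weight at most $W$ in the free components of $x^T$. Then
\[
\expected(Y)\le\binom n2\cdot\frac{e^W-1}{m+1}=O\left(\frac{n\log n}{m}\right).
\]
\end{lemma}

\begin{proof}
Fix distinct $a,b\notin T$, and let $T'=T\cup\{a,b\}$. Let $\mathcal A$ be the event that $ab$ is a single edge in a free component of $x^T$. Let $\mathcal B$ be the event that the component of $a$ in $x^{T'}$ intersects $T'$ exactly in $\{a,b\}$.

If we replace $b$ in the definition of $\mathcal B$ by any of the $m+1$ vertices of $T'\setminus\{a\}$, keeping $T'$ fixed, then we get $m+1$ disjoint events. They are equally likely, since the distribution of $w$ is invariant under permutations of the vertices and $x^{T'}$ is unique. Hence, $\probab(\mathcal B)\le1/(m+1)$.

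\begin{claim}\label{cla:raise}
Let $w$ and $w'$ be generic, where $w'$ arises from $w$ by increasing the weight of $ab$. If $\mathcal A$ holds for $w$, then $\mathcal B$ holds for $w'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:raise}]
Let $x=x^T(w)$ and $x'=x^{T'}(w')$. Distances do not decrease from $w$ to $w'$, so $K(w)\setminus\{ab\}\subseteq K(w')$. Deleting the single edge $ab$ from $x$ yields a $T'$-cover of $K(w')$, because every component that changes contains $a$ or $b$. Therefore,
\begin{equation}\label{eq:cut}
w(x')\le w'(x')\le w(x)-w(ab).
\end{equation}

Assume that $\mathcal B$ fails for $w'$. Every component of $x'$ contains an even number of vertices of $T'$. Thus, the component of $a$ in $x'$ contains a vertex of $T$.

We construct a multigraph $x''$ from $x'$ as follows. Add one copy of $ab$, replace every copy of an edge outside $K(w)$ by its shortest path with respect to $w$, and reduce. Each of these paths uses $ab$, since otherwise the replaced edge would not belong to $K(w')$ either.

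The multigraph $x''$ lies in $K(w)$, and its vertices of odd degree are those of $T$. The component of $a$ in $x''$ contains $b$, all replacement paths, and a vertex of $T$. Every other component of $x''$ is an unchanged component of $x'$ that avoids $a$ and $b$, so it contains a cycle or a vertex of $T$. Hence, $x''$ is a $T$-cover of $K(w)$. By~\eqref{eq:cut}, we have $w(x'')\le w(x')+w(ab)\le w(x)$, and uniqueness gives $x''=x$. But then the component of $a$ in $x$ is not free, which contradicts $\mathcal A$.
\end{proof}

Now let $w'$ arise from $w$ by resampling the weight of $ab$ independently. By Claim~\ref{cla:raise},
\begin{align*}
\probab\bigl(\mathcal A,\ w(ab)\le W\bigr)\cdot e^{-W}
&=\probab\bigl(\mathcal A\text{ holds for }w,\ w(ab)\le W<w'(ab)\bigr)\\
&\le\probab\bigl(\mathcal B\text{ holds for }w',\ w(ab)\le W\bigr)
=\probab(\mathcal B)\cdot(1-e^{-W}).
\end{align*}
Summing over all pairs $\{a,b\}$ completes the proof.
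\end{proof}

\subsection{Connecting Few Vertices}

The next lemma is needed only in Sections~\ref{sec:limit} and~\ref{sec:hk}.

\begin{lemma}\label{lem:steiner}
\leavevmode
\begin{enumerate}
\item[(a)] Let $U\subseteq V$ depend arbitrarily on $w$, and let $\limsup_n\expected|U|/n\le\eps$ with $0<\eps\le1/2$. Then $\limsup_n\expected(\mst(U))=O(\eps\log(1/\eps))$.
\item[(b)] For fixed $\Lambda$, the maximum number of vertex-disjoint cycles in $G_\Lambda$ has expectation $o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join two vertices of $U$ if their distance is at most $t$. The resulting graph has at most $\min\{|U|,N(t)\}$ components, and $\mst(U)$ is the integral over $t$ of the number of components minus one. Thus, for every $s\geq 0$,
\[
\mst(U)\le\frac{s|U|}n+\int_{s/n}^\infty\bigl(N(t)-1\bigr)\,\mathrm dt.
\]
We use Lemma~\ref{lem:known}(b) for $t\le W$ and~\eqref{eq:tail} for $t>W$. This shows that the integral has expectation $O(e^{-s/30}+\log n/n)$. Choose $s=30\ln(1/\eps)$.

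(b) For any fixed $k$, the expected number of cycles with at most $k$ edges is $O(1)$, and at most $n/k$ longer cycles can be vertex-disjoint.
\end{proof}

\section{Analysis of the Patching Algorithm}

\subsection{Random Shortest Path Metrics}

Let $m=2\lceil\sqrt{n\ln n}\,\rceil$, and let $T$ consist of the first $m$ vertices. Given the distances $d$, the algorithm $\patch$ proceeds as follows.
\begin{enumerate}
\item Compute the skeleton and its cheapest $T$-cover $x^T$.
\item Add an arbitrary perfect matching on $T$.
\item Pick one vertex from each component of $x^T$, and add a closed tour through these vertices in arbitrary order.
\item Shortcut an Euler tour of the resulting multigraph. Output this tour and the number $\lb=w(x^T)-m\dmax/2$.
\end{enumerate}
The edges added in Steps 2 and 3 are charged according to $d$. We also write $\patch$ for the length of the resulting tour.

\begin{theorem}\label{thm:main}
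We have $\lb\le\tsp\le\patch$,
\[
\expected(\patch-\lb)=O\left(\frac{\log^{3/2}n}{\sqrt n}\right),
\quad\text{and}\quad
\expected\left(\frac{\patch}{\tsp}\right)=1+O\left(\frac{\log^{3/2}n}{\sqrt n}\right).
\]
The running-time is always polynomial, and it is $O(n^2\log^3n)$ with high probability.
\end{theorem}

\begin{proof}
After Step 3, the multigraph is connected and all degrees are even, so the algorithm outputs a tour. Lemma~\ref{lem:relax} gives $\lb\le\tsp$.

Let $\kappa$ be the number of free components of $x^T$. There are at most $m/2$ other components. Step 2 costs at most $m\dmax/2$, and Step 3 costs at most $(m/2+\kappa)\dmax$. Hence,
\[
\patch-\lb\le(3m/2+\kappa)\cdot\dmax.
\]
If $\dmax\le W$, then every skeleton edge has weight at most $W$, and so $\kappa\le Y$. In any case, we have $3m/2+\kappa\le3n$. Lemma~\ref{lem:symmetry} and~\eqref{eq:tail} yield
\[
\expected(\patch-\lb)\le W\cdot\bigl(3m/2+\expected(Y)\bigr)+O(n^{-2})
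=O\left(\frac{\log n}n\cdot\Bigl(m+\frac{n\log n}m\Bigr)\right),
\]
which is the first bound. Every tour has length at most $n\dmax\le n\cdot\tsp$. With $c$ as in Lemma~\ref{lem:known}(c), we obtain
\[
\expected\left(\frac{\patch}{\tsp}\right)\le1+\frac{\expected(\patch-\lb)}c+n\cdot\probab(\tsp<c),
\]
which gives the second bound.

Let $D$ be the maximum degree of the skeleton. To find the skeleton edges at $u$, scan the vertices $v$ by increasing distance from $u$. Accept $v$ unless $d(u,z)+d(z,v)=d(u,v)$ for some previously accepted $z$. This takes time $O(n^2(D+\log n))$ in total. A minimum-weight perfect matching in a graph with $p$ nodes and $q$ edges can be found in time $O(p(q+p\log p))$~\cite{Gabow}. By Lemma~\ref{lem:matching}, the running-time is thus $O(n^2D^2(D+\log n))$. With high probability, the skeleton is contained in $G_{nW}$, whose maximum degree is $O(\log n)$ by the Chernoff bound.
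\end{proof}

\subsection{Graphs of Large Girth}

If there are no short cycles at all, then we need neither terminals nor randomness.

\begin{corollary}\label{cor:girth}
The TSP on the shortest path metric of a connected unweighted graph of girth $g$ has a polynomial-time $(1+2/g)$-approximation.
\end{corollary}

\begin{proof}
Trees are trivial, so assume that the graph has a cycle. Then a doubled spanning tree is not optimal, because we can add a non-tree edge and make its fundamental cycle single. Thus, an optimal connected multigraph with even degrees is an $\emptyset$-cover. Compute a cheapest $\emptyset$-cover by Lemma~\ref{lem:matching}. It has at most $n/g$ components, and we connect them by fewer than $n/g$ double edges. Every tour has length at least $n$.
\end{proof}

\section{Limit Constants}\label{sec:limit}

We treat tours and matchings together. For a large parameter $\theta$, we replace the constraint on a load $k$ by a \emph{penalty} $\varphi(k)=\varphi_\theta(k)$, where
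\[
\varphi(k)=\theta\cdot\mathbf 1\{k\text{ odd}\}+2\theta\cdot\mathbf 1\{k=0\}\ \text{ for }\tsp,
\qquad
\varphi(k)=\theta\cdot\mathbf 1\{k\text{ even}\}\ \text{ for }\mm.
\]
In both cases, $|\varphi(k+1)-\varphi(k)|\le\theta$ and $0\le\varphi(k)-\varphi(k+2)\le2\theta$.

Given finitely many triples $(\ell_i,X_i,A_i)$, let
\[
g_i(0)=\min\{0,\,2\ell_i-A_i\},\qquad g_i(1)=\ell_i-X_i,\qquad g_i(2)=2\ell_i,
\]
and define a \emph{message} $(X,A)\in[-\theta,\theta]\times[0,2\theta]$ by
\begin{equation}\label{eq:rde}
\begin{gathered}
Z(j)=\min_{k_1,k_2,\ldots\in\{0,1,2\}}\Bigl(\varphi\bigl(j+\textstyle\sum_ik_i\bigr)+\sum_ig_i(k_i)\Bigr)\quad\text{for }j\in\{0,1,2\},\\
X=Z(0)-Z(1),\qquad A=Z(0)-Z(2).
\end{gathered}
\end{equation}
This is the dynamic program for the cheapest penalized allocation on a rooted tree. The root receives $k_i$ units from the edge of length $\ell_i$ to its $i$-th child. The numbers $X$ and $A$ are the savings if it receives one or two further units for free.

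A distribution $\nu$ on $[-\theta,\theta]\times[0,2\theta]$ is a \emph{fixed point} if the following holds: when the $\ell_i$ form a Poisson process of rate $1$ on $[0,2\theta]$ and the $(X_i,A_i)$ are independent samples from $\nu$, then $(X,A)$ has distribution $\nu$. The map from the distribution of the inputs to that of the output is weakly continuous, and the rectangle is compact. Hence, fixed points exist by the Schauder--Tychonoff theorem. For independent samples $(X,A)$ and $(X',A')$ from $\nu$, let
\[
I(\nu)=\frac12\int_0^\infty\expected\max\{0,\ X+X'-t,\ A-2t,\ A'-2t\}\,\mathrm dt.
\]

\begin{theorem}\label{thm:limit}
There is a constant $\beta_{\tsp}$ with $\expected|\tsp-\beta_{\tsp}|\to0$ as $n\to\infty$. For all sufficiently large $\theta$ and every fixed point $\nu$ for the penalty $\varphi_\theta$, we have
\[
\beta_{\tsp}=I(\nu)+O\left(\frac{\log\theta}{\theta}\right),
\]
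where the implicit constant is absolute. The same holds for $\mm$, along even $n$, with a constant $\beta_{\mm}$.
\end{theorem}

\begin{theorem}\label{thm:mm}
Let $z_0=1.2784\ldots$ be the solution of $z=1+e^{-z}$. Then
\[
\beta_{\mm}=\frac12\int_0^{z_0}\ln\left(\frac{1+e^{-z}}z\right)\mathrm dz=0.7628\ldots.
\]
\end{theorem}

Since $\tsp\ge2\,\mm$ and $d\le w$, it follows with~\cite{Wastlund10} that $1.52<\beta_{\tsp}<2.05$. We prove the two theorems after a sequence of lemmas.

\subsection{Penalized Allocations}

Let $\opt$ stand for $\tsp$ or $\mm$. Let $C_\theta$ be the minimum of $\ell(y)+\sum_v\varphi(y_v)$ over all allocations $y$ of the complete graph. Dropping an edge raises the penalties by at most $2\theta$. Thus, an optimal allocation uses only edges of $G_{2\theta}$.

\begin{lemma}\label{lem:trunc}
We have $\limsup_n\expected|\opt-C_\theta/n|=O(\log\theta/\theta)$. For fixed $\theta$, the variance of $C_\theta$ is $O(n)$.
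\end{lemma}

\begin{proof}
We have $C_\theta/n\le\opt+\eta$. This follows from Lemmas~\ref{lem:alloc} and~\ref{lem:relax} for $\tsp$, and it is immediate for $\mm$. In particular, $\expected(C_\theta)=O(n)$, uniformly in $\theta$.

Conversely, take an optimal allocation, and let $U$ be the set of vertices that pay a penalty. There are at most $C_\theta/\theta$ of them. In the case of $\tsp$, every component that avoids $U$ contains a cycle of $G_{2\theta}$, as in the proof of Lemma~\ref{lem:alloc}. We add one vertex of each such component to $U$. By Lemma~\ref{lem:steiner}(b), we have $\limsup_n\expected|U|/n=O(1/\theta)$.

The vertices whose degree has the wrong parity lie in $U$, and their number is even. We can therefore correct all parities by adding each edge of a minimum spanning tree of $U$ once or twice. In the case of $\tsp$, the result is also connected. Hence, $\opt\le C_\theta/n+2\,\mst(U)$, and Lemma~\ref{lem:steiner}(a) gives the first claim.

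Resampling one edge changes $C_\theta$ by at most $2\theta$. It changes nothing unless the old or the new length is at most $2\theta$, which has probability at most $4\theta/n$. The second claim follows from the Efron--Stein inequality.
\end{proof}

\subsection{Allocations on the Limiting Tree}

Fix $\Lambda\ge2\theta$. Let $\tree_\Lambda$ be the random tree with root $o$ in which, independently for every vertex, the lengths of the edges to its children form a Poisson process of rate $1$ on $[0,\Lambda]$. It is the local weak limit of $G_\Lambda$~\cite{AldousSteele}.

A random rooted network $(G,o)$ is \emph{unimodular} if $\expected\sum_vf(G,o,v)=\expected\sum_vf(G,v,o)$ for all nonnegative measurable $f$ that are invariant under isomorphisms. We use three facts from Aldous and Lyons~\cite{AldousLyons}. It suffices to check this identity for $f$ supported on adjacent pairs. Local weak limits of finite networks with a uniformly random root are unimodular. Independent random marks preserve unimodularity.

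A random allocation $y$ on $\tree_\Lambda$ is \emph{invariant} if the tree, marked with $y$, is unimodular. With $x$ denoting the multigraph of $y$, let
\[
c_v(y)=\varphi(y_v)+\frac12\sum_{e\ni v}\ell(e)x_e
\qquad\text{and}\qquad
\Phi(y)=\expected\bigl(c_o(y)\bigr).
\]
We call $y$ \emph{locally optimal} if, almost surely, no change on finitely many edges has a negative total effect on the $c_v$.

\begin{lemma}\label{lem:exchange}
If $y$ and $y'$ are invariant and $y$ is locally optimal, then $\Phi(y)\le\Phi(y')$.
\end{lemma}

\begin{proof}
We take $y$ and $y'$ to be conditionally independent given the tree. Then they are jointly invariant. Indeed, the rooted tree has no nontrivial automorphism, since its lengths are distinct. The identity for adjacent pairs therefore says that the conditional distribution of an allocation, given the tree, does not change when the root moves to a neighbor. This property passes to product distributions.

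We split the difference between $y$ and $y'$ into finite pieces. For every edge $e$ and each endpoint $v$ of $e$, place $|y'_{v,e}-y_{v,e}|$ \emph{tokens} at $v$, carrying the sign of $y'_{v,e}-y_{v,e}$. An edge whose state changes has two tokens, which form a \emph{step}. The only exception is a change between $(2,0)$ and $(0,2)$. Here, there are four tokens, and we form two steps, each with one token at either endpoint. Applying just one of these two steps leads to the state $(1,1)$. Thus, applying any set of steps to $y$ yields an allocation.

At every vertex, we \emph{link} the tokens in pairs. We first link tokens of opposite signs as long as possible, and then we link the remaining ones, leaving at most one over. All choices are uniformly random. Every step is involved in at most two links, so the steps form paths and cycles. Now we \emph{cut} every vertex independently with probability $\eps$, which means that we delete its links. An infinite path has links at infinitely many vertices. Hence, almost surely, the steps fall into finite connected \emph{pieces}.

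For a piece $P$, let $\delta_v(P)$ be the change of $c_v$ when $P$ alone is applied to $y$.

\begin{claim}\label{cla:local}
For every vertex $v$, we have
\[
\sum_P\delta_v(P)\le c_v(y')-c_v(y)+2\theta\cdot(\deg(v)+1)\cdot\mathbf 1\{v\text{ is cut}\}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:local}]
The changes of a multiplicity $x_e$ add up to $x'_e-x_e$, unless $e$ has two steps in different pieces. In that case, they add up to $-2$, while $x'_e-x_e=0$. It remains to consider the penalty. Let $j_P$ be the change of the load of $v$ caused by $P$.

If $v$ is not cut, then all nonzero $j_P$ have the same sign, at most one is odd, and their sum is $y'_v-y_v$. The penalty is the sum of a function of the parity and a convex function on the nonnegative integers. The changes of the first function add up exactly. The changes of the second add up to at most its total change. This gives $\sum_P\bigl(\varphi(y_v+j_P)-\varphi(y_v)\bigr)\le\varphi(y'_v)-\varphi(y_v)$.

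If $v$ is cut, then the left-hand side of this inequality is at most $\theta\sum_P|j_P|\le2\theta\deg(v)$, and the right-hand side is at least $-2\theta$.
\end{proof}

Let $V(P)$ be the set of endpoints of the edges of $P$. By local optimality, $\sum_{v\in V(P)}\delta_v(P)\ge0$. For every piece $P$, let each $u\in V(P)$ send the amount $\delta_u(P)/|V(P)|$ to each vertex of $V(P)$. The total absolute amount sent by the root is $O(\deg(o)^2)$ and thus integrable. The root sends $\sum_P\delta_o(P)$, and it receives a nonnegative amount. Unimodularity and Claim~\ref{cla:local} yield
\[
0\le\expected\sum_P\delta_o(P)\le\Phi(y')-\Phi(y)+2\theta(\Lambda+1)\eps.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:gamma}
The limit $\gamma_\theta=\lim_n\expected(C_\theta)/n$ exists. For every $\Lambda\ge2\theta$, every invariant allocation $y$ on $\tree_\Lambda$ satisfies $\Phi(y)\ge\gamma_\theta$, with equality if $y$ is locally optimal.
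\end{lemma}

\begin{proof}
Mark $G_\Lambda$ with an optimal allocation. Since edges have only four states, every subsequence has a further subsequence along which the marked graph converges locally. The limit is an invariant allocation $y$ on $\tree_\Lambda$. It is locally optimal, because this is a closed condition on each ball around the root. Since $c_v\le2\theta+\Lambda\deg(v)$ is uniformly integrable, $\expected(C_\theta)/n$ tends to $\Phi(y)$ along the subsequence. By Lemma~\ref{lem:exchange}, $\Phi(y)$ is the minimum of $\Phi$ over all invariant allocations. In particular, it does not depend on the subsequence.
\end{proof}

\subsection{The Cavity Solution}

We now turn a fixed point into a locally optimal allocation. The following lemma will exclude ties.

\begin{lemma}\label{lem:atoms}
Under a fixed point, $A$ has no atom in $(0,2\theta)$.
\end{lemma}

\begin{proof}
For $\mm$, we have $A=0$. So consider $\tsp$, and assume that $\probab(A=a)>0$ for some $a\in(0,2\theta)$. Subtract $\sum_ig_i(0)$ from all $Z(j)$. Then the choice $k_i=1$ costs $p_i=g_i(1)-g_i(0)$, which is piecewise linear in $\ell_i$ with slopes $\pm1$. The choice $k_i=2$ costs $r_i=\max\{2\ell_i,A_i\}>0$.

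Consider the event $A=a$. Every vector $k\ne0$ has the same value in $Z(0)$ and in $Z(2)$. Since $Z(2)<Z(0)$, the minimum $Z(2)$ is attained at $k=0$. Hence, $Z(2)=0$ and $Z(0)=a$. Since $a<2\theta$, the minimum $Z(0)$ is attained at some $k\ne0$. The value of any vector with an entry $1$ has no atoms, so almost surely this $k$ has no such entry. As all $r_i$ are positive, we get $a=r_i$ for some $i$. Almost surely, $2\ell_i\ne a$, and thus $A_i=a>2\ell_i$. It follows that $Z(1)\le p_i=a-X_i-\ell_i$, i.e., $X\ge X_i+\ell_i$.

Let $\xi$ be the essential infimum of $X$ on the event $A=a$, and let $q=\probab(A=a,\ X<\xi+1/2)>0$. On the latter event, there is almost surely an index $i$ with $A_i=a$, $X_i<\xi+1/2$, and $\ell_i<1/2$. The expected number of such indices is $q/2$. Thus, $q\le q/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cavity}
For every fixed point $\nu$, there is a locally optimal invariant allocation on $\tree_{2\theta}$ with $\frac12\expected\sum_{e\ni o}\ell(e)x_e=I(\nu)$.
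\end{lemma}

\begin{proof}
We construct messages on all directed edges, following Aldous~\cite{Aldous01}. The message from $u$ to $v$ must be obtained by~\eqref{eq:rde} from the messages that $u$ receives from its other neighbors. For $h\ge1$, put independent samples from $\nu$ on the edges directed from depth $h+1$ to depth $h$. Compute the remaining messages within depth $h$, first towards the root and then away from it. Since $\nu$ is a fixed point, these distributions are consistent, and Kolmogorov's extension theorem gives messages on the whole tree. Seen from an edge at the root, the two sides, with their messages towards this edge, are independent and identically distributed. All other messages are determined by these. Hence, the marked tree is unimodular.

Consider an edge $uv$ of length $t$, and let $(X,A)$ and $(X',A')$ be the messages sent across it by $u$ and by $v$. We give the states $(0,0)$, $(1,1)$, $(2,0)$, and $(0,2)$ the scores
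\[
0,\qquad t-X-X',\qquad 2t-A,\qquad 2t-A',
\]
respectively, and let $y$ choose the state of least score.

This state is almost surely unique. Indeed, $t$ has a density and is independent of the two messages, which are independent samples from $\nu$. So a tie for the minimum requires $A=A'>2t$, and then $A=A'=2\theta$ by Lemma~\ref{lem:atoms}. But we always have $X\ge A-\theta$. Thus, $X=X'=\theta$, and $(1,1)$ has a strictly smaller score. It follows that $y$ is well defined and invariant.

Let $U$ be a finite connected set of vertices. Consider the problem of choosing the states of all edges that meet $U$. We pay their lengths, with multiplicities, and the penalties in $U$. An endpoint outside $U$ that receives one or two units earns us the entry $X$ or $A$, respectively, of its message into $U$. The recursion~\eqref{eq:rde} is the dynamic program for this finite problem. So the optimal value with the state of one edge prescribed equals the score of this state plus a term that does not depend on the state. Therefore, every optimal solution agrees with $y$ on every edge. Since any finite set of edges lies inside some such $U$, the allocation $y$ is locally optimal.

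Finally, let $h(t)=\max\{0,X+X'-t,A-2t,A'-2t\}$. The multiplicity of an edge of length $t$ is $-h'(t)$, and $h(2\theta)=0$. By the Poisson property and integration by parts,
\[
\frac12\expected\sum_{e\ni o}\ell(e)x_e=\frac12\expected\int_0^{2\theta}-t\,h'(t)\,\mathrm dt=\frac12\expected\int_0^{2\theta}h(t)\,\mathrm dt=I(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Lemmas~\ref{lem:trunc} and~\ref{lem:gamma} give $\limsup_n\expected|\opt-\gamma_\theta|=O(\log\theta/\theta)$. Hence, $\gamma_\theta$ converges to some $\beta$ as $\theta\to\infty$, we have $|\gamma_\theta-\beta|=O(\log\theta/\theta)$, and $\expected|\opt-\beta|\to0$.

Let $y$ be the allocation of Lemma~\ref{lem:cavity}, and let $p=\expected(\varphi_\theta(y_o))\ge0$. By Lemma~\ref{lem:gamma}, we have $\gamma_\theta=I(\nu)+p$. Applying the same lemma to $y$ with the penalty $\varphi_{\theta/2}=\varphi_\theta/2$ yields $\gamma_{\theta/2}\le I(\nu)+p/2$. Thus, $p\le2(\gamma_\theta-\gamma_{\theta/2})=O(\log\theta/\theta)$.
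\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
Let $\nu$ be a fixed point for $\mm$, so that $A=0$. Put $s_0=\theta$ and $s_i=\ell_i-X_i$ for $i\ge1$. Then $Z(0)$ and $Z(1)$ are the least sums of an odd and of an even number of the $s_i$, respectively. Thus, $|X|=\min_{i\ge0}|s_i|$, and $X$ is positive if and only if the number of negative $s_i$ is even.

The $s_i$ with $i\ge1$ form a Poisson process. For $|t|\le\theta$, the expected number of its points below $t$ is $M(t)=\expected(t+X)_+$. Let $a(t)=M(t)$ and $b(t)=M(-t)$. For $0\le t<\theta$, we obtain
\[
\probab(X>t)=e^{-a}\cosh b\qquad\text{and}\qquad\probab(X<-t)=e^{-a}\sinh b.
\]
The function $M$ is Lipschitz, with $M'(t)=\probab(X>-t)$ almost everywhere. Hence,
\[
a'=1-e^{-a}\sinh b\qquad\text{and}\qquad b'=-e^{-a}\cosh b.
\]
It follows that the derivative of $e^{-a}\cosh b-b$ is $a'b'-b'a'=0$. Since $b(\theta)=0$, we have $e^{-a}\cosh b=b+q$ with $q=e^{-a(\theta)}$. Furthermore, $\cosh\ge\sinh$ gives $\expected(X)\ge0$. So $a(\theta)=\theta+\expected(X)\ge\theta$ and $q\le e^{-\theta}$.

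Using $a(0)=b(0)$ and integration by parts, we get
\[
I(\nu)=\frac14\expected(X+X')_+^2=\frac12\int_{-\theta}^\theta M(t)\probab(X>t)\,\mathrm dt
=\frac12\int_0^\theta(a'b-ab')\,\mathrm dt=-\int_0^\theta(a-b)\,b'\,\mathrm dt.
\]
We have $a-b=\ln\frac{1+e^{-2b}}{2b+2q}$, which is decreasing in $b$ and vanishes at $b=b(0)$. The substitution $z=2b$ gives
\[
I(\nu)=\frac12\int_0^\infty\max\left\{0,\ \ln\frac{1+e^{-z}}{z+2q}\right\}\mathrm dz.
\]
Now let $\theta\to\infty$, and apply dominated convergence and Theorem~\ref{thm:limit}.
\end{proof}

\section{The Held--Karp Bound}\label{sec:hk}

The Held--Karp bound $\hk$ is the minimum of $\sum_ed(e)x_e$ over all real $x\ge0$ with $x(\delta(U))\ge2$ for all $\emptyset\ne U\subsetneq V$. Here, $\delta(U)$ is the set of edges that leave $U$. For metrics, adding the degree equations does not change this value~\cite{GoemansBertsimas}. The bound is at most the weight of any 2-edge-connected spanning multigraph.

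\begin{theorem}\label{thm:hk}
We have $\expected(\hk)\le\expected(\tsp)-\Omega(1)$ and $\liminf_n\expected(\tsp/\hk)>1$.
\end{theorem}

We call an allocation \emph{ample} if all loads are at least $2$, regardless of their parity. We show that ample allocations bound $\hk$ from above and that ignoring parity saves a constant.

\begin{lemma}\label{lem:ample}
If $y$ is a random ample allocation with $\expected(w(y))=O(1)$, then $\expected(\hk)\le\expected(w(y))+o(1)$.
\end{lemma}

\begin{proof}
Let $x$ be the multigraph of $y$. Consider the inclusion-minimal nonempty sets $U\subseteq V$ with $x(\delta(U))\le1$. They are disjoint, because $x(\delta(U\setminus U'))+x(\delta(U'\setminus U))\le x(\delta(U))+x(\delta(U'))$. Each of them contains a cycle of $x$, since otherwise its total load would be at most $2(|U|-1)+1<2|U|$.

For every $\Lambda$, at most $\ell(y)/\Lambda$ of these cycles use an edge outside $G_\Lambda$. By Lemma~\ref{lem:steiner}(b), the expected number of minimal sets is therefore $o(n)$. Pick one vertex from each of them, and add a doubled minimum spanning tree on these vertices. By Lemma~\ref{lem:steiner}(a), this costs $o(1)$ in expectation. Every cut of value at most $1$ has a picked vertex on both sides, so the result is 2-edge-connected.
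\end{proof}

\begin{lemma}\label{lem:repair}
Let $y$ be an allocation with $y_v\le1$, and let $v$ lie on a cycle of $G_t$. Then we can increase the load of $v$ by one, while increasing $\ell(y)$ by at most $t$ and without decreasing $\min\{y_u,2\}$ for any $u$.
\end{lemma}

\begin{proof}
One of the two cycle edges at $v$, say $vu$, gives no unit to $v$. We make it single. If it was unused, then this costs at most $t$, and we are done. Otherwise, $u$ owned it. Then $\ell(y)$ decreases, and $u$ loses one unit. If the load of $u$ has dropped to $1$, then we continue in the same way at $u$. The process ends, since every continuation removes a double edge.
\end{proof}

For a set $S$ of seven vertices and $v\notin S$, let $t_S(v)$ be the least $t$ such that $v$ lies on a cycle of $G_t-S$. Let $L$ be a large constant. We call $S=\{z,p_1,p_2,p_3,q_1,q_2,q_3\}$ a \emph{trap} if there are distinct $v_1,v_2,v_3\notin S$ with the following properties:
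\begin{itemize}
\item The nine \emph{light} edges $zp_i$, $p_iq_i$, and $q_iv_i$ have lengths in $[L,1.01L]$.
\item All other edges that meet $S$, which we call \emph{heavy}, have length at least $20L$.
\item We have $\ell(uv)\ge100\,t_S(v)$ for all $u\in S$ and $v\notin S$.
\end{itemize}

\begin{lemma}\label{lem:traps}
For a suitable constant $L$, the expected number of traps is $\Omega(n)$.
\end{lemma}

\begin{proof}
Fix $S$ and $v\notin S$, and let $n'=n-8$. Let $t^*$ be the least $t$ such that $G_t-S-v$ has a component with at least $n'/3$ vertices. If $t^*>t$, then $G_t-S-v$ has an empty cut with at least $n'/3$ vertices on either side. Thus, $\probab(t^*>t)\le2^n\exp(-2t{n'}^2/(9n))$, and $\expected(t^*)=O(1)$. The second shortest edge from $v$ into this component has expected length $O(1)$ as well. Hence, $\expected(t_S(v))\le c_0$ for an absolute constant $c_0$. We set $L=800c_0$.

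With probability at least $1/2$, we have $\sum_vt_S(v)\le2c_0n$. Condition on weights inside $V\setminus S$ for which this holds. Then at least $n/2$ vertices satisfy $t_S(v)\le L/100$. Fix a labeling of $S$ and three such vertices $v_1,v_2,v_3$. The edges that meet $S$ are still independent, so the three properties hold with probability at least
\[
\left(\frac{0.01L}n\cdot e^{-1.01L/n}\right)^9\cdot\exp\left(-\frac1n\Bigl(7n\cdot20L+700\sum_vt_S(v)\Bigr)\right)=\Omega(n^{-9}).
\]
There are $\Omega(n^{10})$ choices for the ten vertices, and every trap is counted a bounded number of times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
Let $x$ be an $\emptyset$-cover of weight at most $\tsp+\eta$ as in Lemma~\ref{lem:relax}, and let $y$ be a corresponding allocation from Lemma~\ref{lem:alloc}. Let $J$ be the number of traps.

All edges at a vertex of a trap have length at least $L$, whereas each $v_i$ has a shorter edge. So the $v_i$ lie in no trap. Moreover, each trap is a component of the subgraph of $G_{2L}$ induced by the vertices that have no edge shorter than $L$. Hence, traps are disjoint, and a light edge meets only one trap.

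We charge to each trap the cost $\ell(e)x_e$ of its light edges and half of the cost of its heavy edges. We claim that every trap $S$ is charged at least $10L$. This is clear if $x$ uses a heavy edge of $S$. Otherwise, contract $V\setminus S$ to a single vertex. The light edges then form three paths of three edges each between $z$ and this vertex. On this graph, $x$ has even degrees. It is also connected, because every component of $x$ contains a cycle and the light edges inside $S$ form a tree. Along each path, the three multiplicities have the same parity, and at most two paths are odd. An odd path has total multiplicity at least $3$. An even path has at most one unused edge and thus total multiplicity at least $4$. This gives at least $10$ copies of light edges and proves the claim.

Let $B$ be the total cost $\sum_e\ell(e)x_e$ of the edges that meet a trap. We have shown that $B\ge10LJ$. Drop all these edges from $y$, and then make all light edges single. This adds at most $9.09LJ$ and gives every vertex of a trap a load of at least $2$. A vertex $v$ outside the traps has lost at most $x_e$ units on each edge $e$ that joins it to a trap $S$. By Lemma~\ref{lem:repair}, each missing unit can be restored at a cost of at most $t_S(v)\le\ell(e)/100$. We obtain an ample allocation $y'$ with
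\[
\ell(y')\le\ell(y)-B+9.09LJ+B/100\le\ell(y)-0.81LJ.
\]
Lemmas~\ref{lem:ample} and~\ref{lem:traps} now give the first claim. The second follows from Theorem~\ref{thm:limit} and the Cauchy--Schwarz inequality $\expected(\tsp/\hk)\ge\bigl(\expected\sqrt{\tsp}\bigr)^2/\expected(\hk)$.
\end{proof}

\section{Concluding Remarks}

\subsection{Other Weight Distributions}

The proof of Lemma~\ref{lem:symmetry} does not use memorylessness. It applies to independent positive weights with any common continuous distribution function $F$ and to any $W$ with $F(W)<1$. We only have to replace $e^W-1$ by $F(W)/(1-F(W))$ in the first bound. The exponential distribution enters Theorem~\ref{thm:main} only through this quantity and the estimates for $\dmax$ and $\tsp$.

\subsection{Open Problems}

\begin{enumerate}
\item We expect that the cheapest $\emptyset$-cover has only polylogarithmically many components. This would improve the additive error of patching to $\log^{O(1)}n/n$. Our argument needs $m$ terminals to get down to $O(n\log n/m)$ free components, so it cannot go below roughly $\sqrt n$ components in total.
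\item Does the recursion~\eqref{eq:rde} for the TSP have an explicit solution, as it does for matchings? What are the numerical values of $\beta_{\tsp}$ and of the gap in Theorem~\ref{thm:hk}?
\item Can an exactly optimal tour in a random shortest path metric be found in polynomial time with high probability?
\end{enumerate}

\end{document}
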